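\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{Primitive ideals of quantum homogeneous spaces\\ and the orbit method for conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
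\maketitle

\begin{abstract}
Let $\g$ be a complex semi-simple Lie algebra with Weyl group $W$, and let $q$ be not a root of unity.
We show that in any algebra with a locally finite action of $U_q(\g)$, at most $|W|^2$ torus-invariant
prime ideals have the same $U_q(\g)$-invariant core. Hence the primitive ideals of every Noetherian
quantum homogeneous space fall into finitely many torus orbits.
For Noetherian algebras with a quantum moment map, the torus-invariant primes with a given core
are parameterized by an explicit Bruhat interval.
This describes the spectrum of the reflection equation algebra in all types and matches
the orbits of primitive ideals of a quantum conjugacy class with the orbits of its symplectic leaves.
\end{abstract}

{\small \underline{AMS classification codes}: 17B37, 16T20, 16D25, 53D17.}

\section{Introduction}
In this paper we determine the primitive ideals of quantized conjugacy classes of a complex semi-simple
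group $G$, and of the reflection equation algebra $\C_q[G]$ whose quotients they are.
The answer is the one predicted by the orbit method. We derive it from a finiteness theorem
that holds for an arbitrary algebra with quantum group symmetry.

Mudrov's theory of vector bundles over the even quantum sphere \cite{M1} rests on two kinds of
representations of its coordinate ring. One is a faithful module of highest weight. The other is a
one-parameter family of characters, or quantum points, each stabilized by a coideal subalgebra of $U_q(\g)$.
The first kind extends to other semi-simple classes \cite{M2,M3}. The second can be expected only in the
few classes where the Poisson bivector has zeros. One is thus led to ask what the points
of a quantum homogeneous space are in general, that is, what its primitive ideals are.
For a conjugacy class $O$ they should correspond to the symplectic leaves of the
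Semenov-Tian-Shansky bracket, and those are known \cite{EL,CLT,Lu}.
Their orbits under the maximal torus $T$ are the intersections of $O$ with the double cosets $B^-wB$,
where $w$ ranges over a Bruhat interval $[1,m_O]$ in the Weyl group $W$.

On the quantum side, the model result is the classification of primitive ideals in the Hopf algebra of
functions on the quantum group, due to Hodges, Levasseur, and Joseph \cite{HL,J1}. They form
$|W|^2$ torus orbits. Quantum Schubert cells and flag varieties were treated by Gorelik and Yakimov \cite{Go,Y}.
Goodearl and Letzter \cite{GL2} showed that such a picture emerges whenever there are finitely
many $T$-invariant prime ideals. This finiteness has been checked family by family, mostly through
presentations by iterated skew polynomial rings. Much less is known about the reflection equation algebra.
The primes coming from $U_q(\g)$ were studied by Joseph and Letzter \cite{JL2},
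the algebra of $2\times 2$ matrices by Ebrahim \cite{Eb}, and $*$-representations in type $A$
by De Commer and Moore \cite{DCM}. We are not aware of a description of its spectrum,
or of the spectrum of a general quantum conjugacy class, in higher rank.

Our first result is that the required finiteness is a consequence of the symmetry alone.
Let $U_q(\g)$ act locally finitely on an algebra $A$, with no further assumption on $A$.
Call the largest $U_q(\g)$-stable ideal inside an ideal its core.
Then at most $|W|^2$ invariant primes of the torus have a given core (Theorem \ref{finite}).
The bound is attained in Joseph's theorem. It follows that a Noetherian quantum homogeneous
space has at most $|W|^2$ orbits of primitive ideals and obeys the Dixmier--Moeglin equivalence.
This is a quantum counterpart of the theorem of Moeglin and Rentschler on orbits of rational ideals \cite{MR}.

Our second result is a complete list in the presence of a quantum moment map.
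If $A$ is Noetherian, then the $T$-invariant primes with core $I$ are in bijection with an interval
$[1,m_I]\subset W$, and $m_I$ is read off the highest weights of $A/I$ (Theorem \ref{classification}).
This applies to $\C_q[G]$ and all its equivariant quotients, for every $\g$ and every $q$ that is not a root of unity.
For a quantum conjugacy class we get $m_I=m_O$. Its $T$-orbits of primitive ideals thus correspond to the $T$-orbits of
symplectic leaves, and matching orbits have the same dimension (Theorem \ref{orbit}).

The method is a reduction to rank one. The rank one step combines Cauchon's deletion of a derivation \cite{Cau}
with the analysis of $q$-skew polynomial rings by Goodearl and Letzter \cite{GL1};
we give a proof that needs no chain condition. The steps are assembled
by Demazure operators acting on ideals, on the pattern of the Richardson--Springer action on Borel orbits \cite{RS}.
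We attach a Weyl group element to a prime by an argument of Joseph \cite{J1}.
To find which elements occur, we use cyclic shifts of reduced words, a device known from
\cite{GP} and, for classical conjugacy classes, from \cite{EG,CLT}.

Let us also say what is not proved. We do not find all inclusions among the primes, so
the correspondence with leaves is not claimed to be a homeomorphism. Stabilizers in $T$ are compared only in dimension.
The list of primitive ideals of the whole algebra $\C_q[G]$ in Corollary \ref{REA} is stated for transcendental $q$,
because it uses a result of \cite{JL2} proved in that setting.

The paper has the following structure. Section 2 treats a single skew derivation.
The finiteness theorem is proved in Section 3. Section 4 classifies the invariant primes of algebras with a moment map,
and Section 5 passes to primitive ideals and compares them with symplectic leaves.
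The Appendix expresses $m_O$ through the coordinate ring of $O$.

\section{Prime ideals and a skew derivation}
This section prepares the rank one step of the argument and does not involve quantum groups.
Algebras are unital and complex. We fix a logarithm of $q$, so that $q^x\neq 1$ for all rational $x\neq 0$.

Let $\La$ be a lattice with a rational symmetric bilinear form, and let $A$ be a $\La$-graded algebra.
The degree of a homogeneous element $a$ is called its weight, $\wt\, a$. The grading amounts to an action of the torus
$T=\mathrm{Hom}(\La,\C^\times)$. By a {\em $T$-prime} we mean a graded prime ideal.
Since $\La$ can be totally ordered, primeness of a graded ideal can be tested on graded ideals,
and the largest graded ideal inside a prime ideal is prime.

Fix $\al\in\La$ with $(\al,\al)\neq0$, and let $\eta$ be $\al$ or $-\al$. Put $p=q^{(\al,\eta)}$ and define an automorphism of $A$ by
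$\si(a)=q^{(\al,\wt\, a)}a$. Let $\partial\colon A\to A$ be a locally nilpotent linear map of weight $\eta$ such that
$$
\partial(ab)=\partial(a)b+\si(a)\partial(b).
$$
Then $\si\partial=p\,\partial\si$. For a graded ideal $J$ set
$$
J^\partial=\{a\in A\mid \partial^n a\in J \mbox{ for all } n\geqslant 0\}.
$$
This is the largest $\partial$-stable ideal contained in $J$.

\subsection{Taylor homomorphism}
Let $L=A[y^{\pm1}]$ be the skew Laurent algebra with $ya=\si(a)y$ and $\wt\, y=\eta$.
Put $c_n=\prod_{k=1}^n(1-p^{-k})$ and define
$$
\tau\colon A\to L,\qquad \tau(a)=\sum_{n\geqslant 0}c_n^{-1}y^{-n}\partial^n(a).
$$
\begin{lemma}[cf. \cite{Cau}]
The map $\tau$ is a homomorphism of graded algebras, and
\begin{equation}
y\tau(a)=\tau(\si a)y+\tau(\partial a).
\label{ore}
\end{equation}
The subalgebra $S\subset L$ generated by $\tau(A)$ and $y$ is the Ore extension $A[y;\si,\partial]$.
Moreover, $L=\bigcup_k y^{-k}S=\bigcup_k Sy^{-k}$.
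\end{lemma}
\begin{proof}
Multiplicativity follows from $ay^{-1}=y^{-1}\si(a)$ and the $q$-Leibniz rule
$$
\partial^n(ab)=\sum_{j+k=n}\frac{c_n}{c_jc_k}\,\si^k\partial^j(a)\,\partial^k(b).
$$
We have $y^{-n}\partial^n\si(a)y=p^{-n}y^{1-n}\partial^n(a)$, which gives (\ref{ore}).
The top term of $\sum_{k\leqslant n}\tau(a_k)y^k$ in $L$ is $a_ny^n$, so $S$ is free over $\tau(A)$ on the powers of $y$.
Finally, induction on the least $n$ with $\partial^na=0$ shows that $a$ lies in both $\sum_ky^{-k}\tau(A)$ and $\sum_k\tau(A)y^{-k}$.
\end{proof}

For a $T$-prime $J\subset A$ consider the graded ideal $K_J=S\cap JL$ of $S$.
\begin{lemma}
\label{KJ}
\begin{enumerate}
\item[i)] One has $\tau^{-1}(K_J)=J^\partial$. The ideal $K_J$ determines $J$, and it is non-zero if $J\neq0$.
\item[ii)] If $u,v\in S\setminus K_J$, then $u\tau(A)v\not\subset K_J$. In particular, $K_J$ and $J^\partial$ are $T$-primes.
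\item[iii)] If $J\neq J^\partial$, then $\partial$ is not nilpotent on $A/J^\partial$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first equality is the definition of $J^\partial$. An element $a\in A\subset L$ belongs to $J$ if and only if $y^ka\in K_J$ for large $k$.
This proves i).

Let $y^j\bar u$ and $\bar vy^k$ be the top terms of $u$ and $v$ in $L/JL=(A/J)[y^{\pm1}]$.
Then $u\tau(c)v$ equals $y^j\bar u c\bar vy^k$ plus lower terms. This is not zero for some $c$ because $A/J$ is prime.

If $J\neq J^\partial$, then $J^k\not\subset J^\partial$ for all $k$, by ii). Take $a\in J^k\setminus J^\partial$.
Then $\partial^na\notin J$ for some $n$, and the Leibniz rule forces $n\geqslant k$.
\end{proof}

\subsection{Primes with a given stable part}
Suppose that $A$ is prime. We will use its graded left Martindale ring of quotients $Q$.
It is spanned by the homogeneous left module maps $\mathfrak c\to A$, where $\mathfrak c$ runs over non-zero graded ideals,
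two maps being identified if they agree on a non-zero graded ideal (cf. \cite{Pa}).
Thus $Q$ is a graded algebra containing $A$, and each such map is the right multiplication by an element of $Q$.
For every $r\in Q$ there is $\mathfrak c$ with $\mathfrak cr\subset A$, and $\mathfrak cr=0$ only if $r=0$.
The automorphism $\si$ extends to $Q$ via the grading.

\begin{lemma}
\label{no-normal}
Let $r\in Q$ have weight $j\eta$ with $j>0$, and suppose that $rb=\si^j(b)r$ for all $b\in A$. Then $r=0$.
\end{lemma}
\begin{proof}
Choose $\mathfrak c$ with $\mathfrak cr\subset A$ and take $a\in\mathfrak c$.
Then $(ra)r=\si^j(a)r^2$, while $r(ar)=\si^j(ar)r=p^{j^2}\si^j(a)r^2$.
Therefore $\mathfrak cr^2=0$ and $r^2=0$. Now $(ar)A(ar)\subset Ar^2=0$, so $ar=0$ as $A$ is prime. Hence $r=0$.
\end{proof}

The next fact has no classical analog: a variety with an action of the additive group has many hypersurfaces transversal to the orbits.
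\begin{propn}
\label{unique}
For each $\partial$-stable $T$-prime $I$ there is at most one $T$-prime $J\neq I$ with $J^\partial=I$.
\end{propn}
\begin{proof}
Passing to $A/I$, we can assume that $I=0$. Let $J\neq0$ be a $T$-prime with $J^\partial=0$, and put $K=K_J$.
We identify $A$ with $\tau(A)$ and write elements of $S$ as polynomials in $y$ with left coefficients in $A$.
By Lemma \ref{KJ}, $K\neq0$ and $K\cap A=0$. It suffices to describe $K$ without reference to $J$.

Let $n\geqslant1$ be the least degree of a non-zero element of $K$. The coefficients of $y^n$ in the elements of $K$ of degree at most $n$
form a non-zero graded ideal $\mathfrak a\subset A$. Such an element is determined by this coefficient $a$, and its other coefficients are
homogeneous left $A$-linear functions of $a$. So it equals $aP$, where
$$
P=y^n+r_1y^{n-1}+\ldots+r_n\in Q\tp_AS,\qquad \wt\, r_j=j\eta.
$$
For $a\in\mathfrak a$ and $b\in A$, the element $aPb-a\si^n(b)P\in K$ has degree less than $n$ and therefore vanishes. Hence
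\begin{equation}
Pb=\si^n(b)P,\qquad b\in A.
\label{P}
\end{equation}
Comparing the coefficients of $y^{n-1}$, we find that $t=-r_1/(1+p+\ldots+p^{n-1})$ satisfies
\begin{equation}
\partial b=tb-\si(b)t,\qquad b\in A.
\label{inner}
\end{equation}
By Lemma \ref{no-normal}, only one element $t\in Q$ of weight $\eta$ has this property.

Let $Q[z]$ be the skew polynomial algebra with $zr=\si(r)z$. Due to (\ref{inner}), the assignment $y\mapsto z+t$ embeds $S$ in $Q[z]$
and identifies $Q\tp_AS$ with $Q[z]$, preserving degrees. Expand $P$ in powers of $z$.
By (\ref{P}), the coefficient of $z^{n-j}$ with $j>0$ meets the conditions of Lemma \ref{no-normal}. Thus $P=z^n$.

Denote by $\bar K$ the set of $g\in Q[z]$ such that $\mathfrak cg\subset K$ for some non-zero graded ideal $\mathfrak c\subset A$.
It is a left $Q$-module and a right $S$-module. It contains $z^n$, and hence all higher powers, because
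$z^{k+1}=z^ky-\si^k(t)z^k$. It contains no non-zero element of degree less than $n$. So $\bar K=Q[z]z^n$.
If $g\in\bar K\cap S$, then $\mathfrak cAg\subset K$ with $\mathfrak c\not\subset K$, and $g\in K$ by Lemma \ref{KJ}, ii).
Therefore $K=S\cap Q[z]z^n$.

The ideal $Z=S\cap Q[z]z$ of $S$ satisfies $Z^n\subset K\subset Z$. Since $K$ is prime, $K=Z$.
But $Z$ depends only on $t$, that is, on $A$ and $\partial$.
\end{proof}

We will also need a criterion of existence.
\begin{propn}
\label{exist}
Let $A$ be prime and Noetherian, and let $d\in A$ be a non-zero homogeneous normal element.
Suppose that {\rm(\ref{inner})} holds with some $t\in A[d^{-1}]$ of weight $\eta$, and that $\partial$ is not nilpotent on $A$.
Then there is a $T$-prime $J\neq0$ with $J^\partial=0$.
\end{propn}
\begin{proof}
Let $Z$ be the kernel of the homomorphism $S\to A[d^{-1}]$ that is identical on $A$ and sends $y$ to $t$.
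It is graded and meets $A$ trivially. It contains $d^ky-d^kt\neq0$ for large $k$.
It is prime because every non-zero ideal of the image meets $A$ non-trivially.
The element $t$ is not nilpotent, since otherwise $\partial$ would be. So $Z$ contains no power of $y$.
As $S$ is Noetherian and $L$ is its localization at the powers of $y$, we have $Z=S\cap Z'$ for a $T$-prime $Z'\subset L$, see \cite[Chapter 10]{GW}.

Let $\sum_ka_ky^k\in Z'$ be homogeneous of weight $\mu$, with $a_k$ in the original copy of $A$ in $L$.
Conjugation by $y$ multiplies the $k$-th term by $q^{(\al,\mu)}p^{-k}$. These scalars are distinct, so every $a_k$ is in $Z'$.
Thus $Z'=JL$ for a graded ideal $J\subset A$, which is prime along with $Z'$.
Now $K_J=Z$, whence $J\neq0$ and $J^\partial=0$.
\end{proof}

\section{Torus-invariant primes of module algebras}
Here we iterate Proposition \ref{unique} along reduced words in the Weyl group.

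\subsection{The quantum group}
From now on $G$ is a simply connected complex semi-simple group with Lie algebra $\g$, maximal torus $T$, and opposite Borel subgroups $B,B^-$.
We write $\Pi$ for the set of simple roots, $\La$ for the weight lattice, $\La^+$ for the dominant weights, and $\rho$ for the sum of the fundamental weights $\omega_\al$.
Weights are ordered by $\mu\geqslant\nu$ if $\mu-\nu\in\Z_+\Pi$. The Weyl group $W$ carries the length function $\ell$ and the Bruhat order, with the greatest element $w_0$.
A set of weights is said to be {\em bounded along} $\al\in\Pi$ if $|(\mu,\al)|$ is bounded on it.

The quantum group $U=U_q(\g)$ is generated by $e_\al,f_\al$, $\al\in\Pi$, and $q^{h_\mu}$, $\mu\in\La$, with the standard relations and the comultiplication
$$
\Delta(e_\al)=e_\al\tp1+q^{h_\al}\tp e_\al,\qquad \Delta(f_\al)=f_\al\tp q^{-h_\al}+1\tp f_\al,\qquad \Delta(q^{h_\mu})=q^{h_\mu}\tp q^{h_\mu}.
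$$
Its triangular decomposition is $U=U^+U^0U^-$. Finite-dimensional modules are assumed to have weights in $\La$.
We recall two facts about Demazure modules, \cite[Section 4.4]{J2}.
\begin{itemize}
\item[(D1)] For a reduced decomposition $w=s_{\al_1}\ldots s_{\al_k}$, the span $U^+_w$ of the monomials
$e_{\al_1}^{n_1}\ldots e_{\al_k}^{n_k}$ depends only on $w$, and $U^+_{w_0}=U^+$. The same holds for the generators $f_\al$.
\item[(D2)] Let $v_w$ be an extremal vector of weight $-w\rho$ in the irreducible module of lowest weight $-\rho$.
Then $v_w\in U^+v_x$ if and only if $x\leqslant w$.
\end{itemize}

By a {\em $U$-algebra} we understand a $U$-module algebra $A$ that is a sum of finite-dimensional submodules.
The action is denoted by $\tr$. The {\em core} of an ideal is the largest $U$-stable ideal contained in it.

\subsection{Demazure operators on ideals}
Let $A$ be a $U$-algebra. It is graded by weights, and both $e_\al$ and $q^{h_\al}f_\al$ act on it as skew derivations
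of the kind considered in Section 2, with $\si=q^{h_\al}$. Denote the corresponding operations $J\mapsto J^\partial$ by $\Es_\al$ and $\Fs_\al$.
They preserve inclusions and the core, and they take $T$-primes to $T$-primes.
The commutation relations of $U$ show that $\Es_\al$ preserves $f_\bt$-stability and $\Fs_\al$ preserves $e_\bt$-stability, for all $\al,\bt\in\Pi$.

By (D1), the composition
$$
\Es_wJ=\Es_{\al_k}\ldots\Es_{\al_1}J=\{a\in A\mid U^+_w\tr a\subset J\}
$$
does not depend on the reduced decomposition of $w$. We define $\Fs_w$ similarly.
The triangular decomposition implies that the core of a graded ideal $J$ is $\Fs_{w_0}\Es_{w_0}J$.
In particular, the core of a prime ideal is prime.

For a $T$-prime $J$ with core $I$, let $\hgt(J)$ be the supremum of the lengths of chains of $T$-primes from $I$ to $J$.
\begin{lemma}
\label{height}
Let $\mathsf D$ be one of $\Es_\al,\Fs_\al$. If $\mathsf DJ\neq J$, then $\hgt(J)=\hgt(\mathsf DJ)+1$.
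\end{lemma}
\begin{proof}
Clearly $\hgt(J)\geqslant\hgt(\mathsf DJ)+1$. Conversely, take a chain $I=P_0\subsetneq\ldots\subsetneq P_k=J$,
and let $l<k$ be the greatest index with $\mathsf DP_l=P_l$.
By Proposition \ref{unique}, the ideals $\mathsf DP_{l+1}\subset\ldots\subset\mathsf DP_k$ are distinct, and the first of them contains $P_l$.
Appending $\mathsf DP_{l+2},\ldots,\mathsf DP_k$ to $P_0,\ldots,P_l$, we get a chain of length $k-1$ that starts at $I$ and lies in $\mathsf DJ$.
\end{proof}

\begin{thm}
\label{finite}
Let $A$ be any $U$-algebra and $I\subset A$ a $U$-stable prime ideal. There is an injection $J\mapsto(u,v)$ from the set of $T$-primes
with core $I$ to $W\times W$ such that
$$
\Fs_v\Es_uJ=I,\qquad \hgt(J)=\ell(u)+\ell(v).
$$
In particular, there are at most $|W|^2$ such $T$-primes.
\end{thm}
\begin{proof}
Fix a reduced word for $w_0$. Pass from $J$ to $I=\Fs_{w_0}\Es_{w_0}J$ one operator at a time, and discard the steps that do not change the ideal.
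The remaining $\Es$-steps form a reduced word. Indeed, if $xs_\al<x$, then $x$ has a reduced word ending in $s_\al$, so
$\Es_\al$ does not change $\Es_xJ$. The same applies to the $\Fs$-steps.
Let $u$ and $v$ be the products of these two words. Then $\Fs_v\Es_uJ=I$, and $\hgt(J)=\ell(u)+\ell(v)$ by Lemma \ref{height}.

Suppose that $J'$ gives the same pair. Apply to $J'$ the steps that were retained for $J$. They lead to $I$, and their number is $\hgt(J')$.
By Lemma \ref{height}, every step changes the ideal. Going backwards from $I$ and using Proposition \ref{unique} at each step, we obtain $J'=J$.
\end{proof}

\subsection{Quantum homogeneous spaces}
A Noetherian algebra is said to obey the Dixmier--Moeglin equivalence if the following conditions on a prime ideal are equivalent:
it is primitive; it is locally closed in the spectrum; it is rational, that is, the Goldie ring of fractions of the quotient has center $\C$.
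Noetherian complex algebras of countable dimension satisfy the Nullstellensatz, so the stratification theory applies to them in the following form.
\begin{thm}[\cite{GL2}, see also {\cite[Chapters II.2, II.7, II.8]{BG}}]
\label{GL}
Let $A$ be a $\La$-graded Noetherian algebra of countable dimension with finitely many $T$-primes.
Then $A$ obeys the Dixmier--Moeglin equivalence.
For a $T$-prime $J$, let $Z_J$ be the center of the localization of $A/J$ at all regular homogeneous elements.
It is an algebra of Laurent polynomials over $\C$ in homogeneous generators with linearly independent weights.
The primitive ideals whose largest graded subideal is $J$ form one $T$-orbit, which is equivariantly identified with the maximal spectrum of $Z_J$.
\end{thm}

Together with Theorem \ref{finite}, this gives
\begin{corollary}
\label{DME}
Let $A$ be a Noetherian $U$-algebra of countable dimension that has a finite number $k$ of $U$-stable prime ideals.
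Then $A$ obeys the Dixmier--Moeglin equivalence, and its primitive ideals form at most $k|W|^2$ orbits of $T$.
\end{corollary}
The case of quantum homogeneous spaces, that is, of $U$-algebras with no proper non-zero $U$-stable ideals, is $k=1$.
Among them are the Hopf dual of $U$ with the translation action, and its $U$-stable subalgebras over which it is faithfully flat.
For the Hopf dual itself the bound is attained, by \cite{J1}.

\section{Algebras with a moment map}
In this section we find exactly which $T$-primes lie over a given core when the action of $U$ is inner in the sense defined below.

\subsection{The reflection equation algebra}
We realize $\C_q[G]$ as the locally finite part of $U$ under the adjoint action.
It contains the elements $z_\la=q^{-2h_\la}$, $\la\in\La^+$. Put $D_\la=U^+\tr z_\la$.
The following is known, see \cite{JL1}, \cite[Chapter 7]{J2}, and, for all $q$ not a root of unity, \cite[Chapter 3]{VY}.
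\begin{itemize}
\item[(R1)] $\C_q[G]$ is a Noetherian $U$-algebra, and $\Delta(\C_q[G])\subset U\tp\C_q[G]$.
\item[(R2)] The $U^+$-module $D_\la$ is isomorphic to the irreducible $U$-module of lowest weight $-\la$, with weights shifted by $\la$.
The element $z_\la$ corresponds to the lowest vector.
\item[(R3)] The space $U\tr z_\la$ is spanned by the entries of the matrix $\mathcal Q$ obtained by evaluating
one leg of $\mathcal R_{21}\mathcal R$ in an irreducible module, where $\mathcal R$ is the universal R-matrix.
The element $z_\la$ is a corner entry, and $U^\pm\tr z_\la$ are spanned by the row and the column through it.
\end{itemize}
The matrix $\mathcal Q^{-1}$ commutes with the coproduct, so its entries belong to $\C_q[G]$ too. By (R3),
\begin{equation}
\mbox{each of } U^+\tr z_\la \mbox{ and } U^-\tr z_\la \mbox{ generates the unit ideal of } \C_q[G].
\label{unit}
\end{equation}
By (R2), the weights of $D_\la$ are $\la-\mu$, where $\mu$ is a weight of the irreducible module of highest weight $\la$.
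We choose a non-zero vector $d_{w,\la}$ in the one-dimensional subspace of weight $\la-w\la$.
If $s_\al w<w$, then $d_{w,\la}$ is a multiple of $e_\al^n\tr d_{s_\al w,\la}$ for some $n$.

A {\em moment map} for a $U$-algebra $A$ is an equivariant unital homomorphism $\C_q[G]\to A$ such that
\begin{equation}
xa=(x^{(1)}\tr a)\,x^{(2)},\qquad x\in\C_q[G],\quad a\in A.
\label{moment}
\end{equation}
Here we use the Sweedler notation and suppress the homomorphism. The algebra $\C_q[G]$ and its equivariant quotients have a moment map.
So does the locally finite part of $\End(M)$ for a $U$-module $M$, such as the base module of \cite{M1}.
To the end of the section, $A$ is a $U$-algebra with a moment map.

If $\Delta(c)=\sum c'\tp c''$ with homogeneous factors, then
$$
\Delta(e_\al\tr c)=\sum q^{h_\al}c'\tp(e_\al\tr c'')+\sum\bigl(e_\al c'-q^{(\al,\wt\, c)}c'e_\al\bigr)\tp c''.
$$
By induction, for $c\in D_\la$ of weight $\nu$ we obtain $\Delta(c)=q^{h_{\nu-2\la}}\tp c+\sum_ju_j\tp c_j$,
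where $u_j\in U^+U^0$ and the weights of $c_j\in D_\la$ are less than $\nu$. So, for homogeneous $a\in A$,
\begin{equation}
ca=q^{(\nu-2\la,\wt\, a)}ac+\sum_j(u_j\tr a)c_j.
\label{comm}
\end{equation}

\subsection{The Bruhat cell of a prime}
\begin{lemma}[cf. \cite{J1}]
\label{cell}
For each $T$-prime $J\subset A$ there is a unique $w\in W$ with the following property.
For all $\la\in\La^+$, we have $d_{w,\la}\notin J$, and every weight vector of $D_\la$ outside $J$ has weight $\geqslant\la-w\la$.
The element $d_{w,\la}$ is regular modulo $J$, and
\begin{equation}
d_{w,\la}\,a=q^{-(\la+w\la,\wt\, a)}a\,d_{w,\la}\mod J.
\label{normal}
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{unit}), $D_\la\not\subset J$. Take a weight vector $c\in D_\la\setminus J$ whose weight $\la-\mu$ is minimal.
By (\ref{comm}), $ca=q^{-(\la+\mu,\wt\, a)}ac$ modulo $J$. Thus $c$ is normal, and hence regular, in the prime ring $A/J$.
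Let $c'\in D_{\la'}$ of weight $\la'-\mu'$ be another such vector. Commuting $c$ and $c'$ twice, we get
$$
(\la+\mu,\la'-\mu')+(\la'+\mu',\la-\mu)=0,\qquad\mbox{that is,}\qquad(\mu,\mu')=(\la,\la').
$$
For $c'=c$ this yields $\mu\in W\la$. Now fix $c'$ with $\la'=\rho$ and write $\mu'=w\rho$.
Then $(w^{-1}\mu,\rho)=(\la,\rho)$, which forces $\mu=w\la$. So the minimal weight is unique and equal to $\la-w\la$.
\end{proof}
We call $w=w(J)$ the {\em cell} of $J$. Suppose that $J$ is $e_\al$-stable, and put $d=d_{w,\rho}$.
Apply $e_\al$ to (\ref{normal}), and use (\ref{normal}) once more to move $d$ past $e_\al\tr a$. The result is
\begin{equation}
\kappa\, d\,(e_\al\tr a)=(e_\al\tr d)\,a-q^{(\al-\rho-w\rho,\wt\, a)}a\,(e_\al\tr d)\mod J,
\label{e-inner}
\end{equation}
where $\kappa=q^{(\al,\rho+w\rho)}-q^{(\al,\rho-w\rho)}\neq0$.
Thus the action of $e_\al$ on $A/J$ has the form (\ref{inner}) with $t=\kappa^{-1}d^{-1}(e_\al\tr d)$.

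\begin{lemma}
\label{left}
Let $J$ be a $T$-prime with cell $w$.
\begin{enumerate}
\item[i)] If $s_\al w<w$, then $\Es_\al J$ has cell $s_\al w$. If $s_\al w>w$, then $\Es_\al J=J$.
\item[ii)] If $w=1$, then $J$ is $U$-stable. If $J$ is stable under $U^+$ or under $U^-$, then $w=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w'$ be the cell of $J'=\Es_\al J$. Since $d_{w,\rho}\notin J'$, we have $w'\rho\geqslant w\rho$.
Since $e_\al^n\tr d_{w',\rho}\notin J$ for some $n$, we have $w'\rho\leqslant w\rho+n\al$.
The weights $w\rho$ and $w'\rho$ have the same norm, so either $w'=w$ or $w'=s_\al w<w$.
If $s_\al w<w$, then $d_{s_\al w,\rho}\notin J'$, which excludes $w'=w$.
If $s_\al w>w$, then $w'=w$. In that case (\ref{e-inner}) for $J'$ gives $d_{w,\rho}(e_\al\tr J)\subset J$, and $J$ is $e_\al$-stable by regularity of $d_{w,\rho}$.

Let $w=1$. Then $J$ is $U^+$-stable by i), and $z_\rho$ is regular modulo $J$.
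The element $x=f_\al q^{h_\al}z_\rho$ is a non-zero multiple of $f_\al\tr z_\rho$, and $\Delta(x)=x\tp z_\rho+q^{h_\al}z_\rho\tp x$.
By (\ref{moment}), $(x\tr a)z_\rho\in J$ for all $a\in J$. Hence $J$ is $f_\al$-stable.
Conversely, if $J$ is stable under $U^+$ or $U^-$, then $z_\rho\notin J$ by (\ref{unit}), which means that $w=1$.
\end{proof}

\begin{propn}
\label{injective}
A $T$-prime $J$ is determined by its core $I$ and its cell $w$. Moreover, $\hgt(J)=\ell(w)$ and $I=\{a\in A\mid U^+\tr a\subset J\}$.
\end{propn}
\begin{proof}
Apply the operators $\Es_\al$ to $J$ along a reduced word of $w$. By Lemma \ref{left}, every step changes the ideal, and the result $\Es_wJ$ is $U$-stable.
So it equals $I$. It remains to use Proposition \ref{unique} and Lemma \ref{height}.
\end{proof}

\begin{lemma}
\label{right}
Let $J$ be a $T$-prime with cell $w$. If $ws_\al<w$, then $\Fs_\al J$ has cell $ws_\al$. If $ws_\al>w$, then $\Fs_\al J=J$.
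\end{lemma}
\begin{proof}
Suppose that $J'=\Fs_\al J$ differs from $J$. Put $\la=\rho-\omega_\al$. Then $f_\al\tr z_\la=0$, so $D_\la$ is $f_\al$-stable.
The sum of its weight subspaces with weights $\not\geqslant\la-w\la$ is $f_\al$-stable and lies in $J$, hence in $J'$.
As $d_{w,\la}\notin J'$, we get $w(J')\la=w\la$. The stabilizer of $\la$ is $\{1,s_\al\}$, and $\hgt(J')=\ell(w)-1$.
Therefore $w(J')=ws_\al<w$.

It remains to show that $J$ is not $f_\al$-stable if $ws_\al<w$. We do it by induction on $\ell(w)$.
If $w=s_\al$, then $J$ is $f_\bt$-stable for all $\bt\neq\al$ by the above, but it is not $U^-$-stable by Lemma \ref{left}, ii).
Otherwise take a reduced word of $w$ ending in $s_\al$, and let $s_\bt$ be its first letter.
By induction, $\Es_\bt J$ is not $f_\al$-stable. Then neither is $J$.
\end{proof}

\subsection{The cells that occur}
Now assume that $A$ is Noetherian, and fix a $U$-stable prime ideal $I$.
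Let $\Pi_I$ be the set of simple roots along which the highest weights of the $U$-module $A/I$ are bounded.
Denote by $W_I\subset W$ the subgroup generated by the corresponding reflections and by $w_I$ its longest element. Put
$$
m_I=w_Iw_0.
$$
Let $\Omega\subset W$ be the set of cells of the $T$-primes with core $I$, and write $J_w$ for the prime with cell $w\in\Omega$.

\begin{lemma}
\label{moves}
Let $w\in\Omega$ and $\al\in\Pi$.
\begin{enumerate}
\item[i)] If $s_\al w<w$, then $s_\al w\in\Omega$. If $ws_\al<w$, then $ws_\al\in\Omega$.
\item[ii)] If $s_\al w>w$ and $s_\al w\notin\Omega$, then $\al\in\Pi_I$.
If in addition $ws_\al>w$, then the weights of $A/J_w$ are bounded along $\al$, and $w\al=\al$.
\item[iii)] If $s_\al w>w>ws_\al$, then $s_\al ws_\al$ belongs to $\Omega$ and has length $\ell(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) is contained in Lemmas \ref{left} and \ref{right}. Next, let $x\in\Omega$ and $s_\al x>x$, so that $e_\al$ acts on $A/J_x$.
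By (\ref{e-inner}), Proposition \ref{exist}, and Lemma \ref{left},
\begin{equation}
\mbox{if $e_\al$ is not nilpotent on $A/J_x$, then } s_\al x\in\Omega.
\label{up}
\end{equation}

Under the assumptions of ii), we thus have $e_\al^k\tr A\subset J_w$ for some $k$.
A non-zero highest vector $a\in A/I$ does not vanish modulo $J_w$, by Proposition \ref{injective}.
If $\mu$ is its weight, then $a$ is in the image of $e_\al^n$ with $n=(\mu,\al^\vee)$. Hence $n<k$, and $\al\in\Pi_I$.
If $ws_\al>w$, then $f_\al$ acts on $A/J_w$ too. This is a locally finite $U_q(\mathfrak{sl}(2))$-module killed by $e_\al^k$, so its weights are bounded along $\al$.
They include the weights $n(\la-w\la)$ of all powers of $d_{w,\la}$. Therefore $(\la-w\la,\al)=0$ for all $\la\in\La^+$, that is, $w\al=\al$.

In iii), put $x=ws_\al$. The ideal $J_x=\Fs_\al J_w$ is stable under $f_\al$, and under $e_\al$ because $J_w$ is.
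In particular, $s_\al x>x$ by Lemma \ref{left}. By Lemma \ref{KJ}, iii), $f_\al$ is not nilpotent on $A/J_x$.
Then $e_\al$ is not nilpotent either, and (\ref{up}) applies.
\end{proof}

\begin{thm}
\label{classification}
Let $A$ be a Noetherian $U$-algebra with a moment map. Assigning to a $T$-prime its core and its cell gives a bijection
from the set of $T$-primes of $A$ to the set of pairs $(I,w)$, where $I$ is a $U$-stable prime ideal and $w\leqslant m_I$.
The prime corresponding to $(I,w)$ has $\hgt=\ell(w)$.
\end{thm}
\begin{proof}
In view of Proposition \ref{injective}, we need to prove that $\Omega$ is the interval $[1,m]$, where $m=m_I$. Note that $1\in\Omega$.
We write $\al^*=-w_0\al$ for $\al\in\Pi$.

{\em Step 1. An element $w\in\Omega$ of maximal length lies in $W_Iw_0$.}
Write $w=uw_0$, and let $u=s_{\al_1}\ldots s_{\al_k}$ be a reduced decomposition with $k>0$.
Then $s_{\al_1}w>w$, so $\al_1\in\Pi_I$ by Lemma \ref{moves}, ii). By parts ii) and iii) of that lemma, the element
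$$
s_{\al_1}ws_{\al_1}=s_{\al_2}\ldots s_{\al_k}s_{\al_1^*}w_0
$$
either equals $w$ or is another element of $\Omega$ of the same length. In particular, the shifted word is reduced.
Repeating the argument, we find that all $\al_j$ are in $\Pi_I$.

{\em Step 2. This element is $m$, and $m$ fixes every root from $\Pi_I$.}
Put $c=d_{w,\la}$. The weights of $D_\la$ do not exceed $\la-w_0\la$, and $w\la-w_0\la\in\Z_+\Pi_I$ by Step 1.
So the weights of $U^+\tr c$ lie in $\la-w\la+\Z_+\Pi_I$.
Consequently, those of $U^+\tr c^n\subset(U^+\tr c)^n$ lie in $n(\la-w\la)+\Z_+\Pi_I$.
Since $c^n\notin I$, it has a non-zero isotypic component in $A/I$, of some highest weight $\mu_n$, and $\mu_n$ is a weight of $U^+\tr c^n$.
Therefore $n(\la-w\la)$ is a weight of the irreducible module of highest weight $\mu_n$ over the Levi subalgebra with simple roots $\Pi_I$.
The weights $\mu_n$ are bounded along $\Pi_I$, hence so are all weights of these modules.
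Thus $\la-w\la$ is orthogonal to $\Pi_I$ for every $\la\in\La^+$, and $w$ fixes $\Pi_I$ pointwise.
Then $s_\al w>w$, that is, $s_\al u<u$, for all $\al\in\Pi_I$. As $u\in W_I$, we get $u=w_I$.

{\em Step 3. Every $x\in\Omega$ satisfies $x\leqslant m$.}
By Step 2 and Lemma \ref{moves}, ii), the weights of $A/J_m$ are bounded along every root from $\Pi_I$.
Suppose that $x\not\leqslant m$, and put $c=d_{x,\rho}$. By (D2) and (R2), the weight $\rho-m\rho$ does not occur in $U^+\tr c$.
So the weight vectors of $U^+\tr c$ that survive modulo $J_m$ have weights $\rho-m\rho+\gamma$ with $0\neq\gamma\in\Z_+\Pi_I$.
Those of $U^+\tr c^n$ then have weights $n(\rho-m\rho)+\gamma$, where $\gamma\in\Z_+\Pi_I$ is a sum of at least $n$ simple roots.
But $\rho-m\rho$ is orthogonal to $\Pi_I$, and only finitely many $\gamma\in\Z_+\Pi_I$ satisfy given bounds along $\Pi_I$.
Hence $U^+\tr c^n\subset J_m$ for large $n$. By Proposition \ref{injective}, $c^n\in I\subset J_x$. This contradicts regularity of $c$ modulo $J_x$.

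{\em Step 4. Every $x\leqslant m$ belongs to $\Omega$.}
We have $x=uw_0$ with $u\geqslant w_I$, and we argue by induction on $\ell(u)$. The case $u=w_I$ is Step 2.
Since $m$ fixes $\Pi_I$, this set is stable under $\bt\mapsto\bt^*$, and $w_Is_\bt=s_{\bt^*}w_I$ for $\bt\in\Pi_I$.

Let $u>w_I$. Fix a reduced word of $u$, let $s_\bt$ be its last letter, and put $u'=us_\bt$ and $\al=\bt^*$.
If $u'\geqslant w_I$, then $u'w_0\in\Omega$ by induction. In that case $x=u'w_0s_\al<u'w_0$ is in $\Omega$ by Lemma \ref{moves}, i).

Suppose that $u'\not\geqslant w_I$. By the subword property, $\bt\in\Pi_I$ and $u'\geqslant w_Is_\bt=s_\al w_I$.
By the lifting property, the greater of $u'$ and $s_\al u'$ is $\geqslant w_I$. So it is $u_1=s_\al u'$.
Put $x_1=u_1w_0$. Then $s_\al x_1>x_1$, and $x=s_\al x_1s_\al$ has the same length as $x_1$.
If $x_1s_\al>x_1$, this forces $x=x_1$, by the exchange condition. If $x_1s_\al<x_1$, then Lemma \ref{moves}, iii) applies.
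In both cases $x_1\in\Omega$ implies $x\in\Omega$.
We can therefore replace $u$ with $u_1$, whose reduced word is obtained by moving the last letter to the front, with a star.
As $u\notin W_I$, its word has a letter outside $\Pi_I$. After several shifts we thus arrive at the case $u'\geqslant w_I$.
\end{proof}

\section{The orbit method}
We pass from $T$-primes to primitive ideals and then compare the answer with the classical Poisson geometry.

\subsection{Primitive ideals}
\begin{thm}
\label{primitive}
Let $A$ be a Noetherian $U$-algebra of countable dimension with a moment map and with finitely many $U$-stable prime ideals.
Then the $T$-orbits of primitive ideals of $A$ are in bijection with the pairs $(I,w)$, where $I$ is a $U$-stable prime and $w\leqslant m_I$.
The dimension of the orbit $(I,w)$ is that of the kernel of $1+w$ on $\h^*$.
\end{thm}
\begin{proof}
The bijection follows from Theorems \ref{GL} and \ref{classification}. The dimension of the orbit is the rank of the lattice of weights of $Z_J$, where $J=J_w$.
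A homogeneous element of $Z_J$ commutes with all $d_{w,\la}$. By (\ref{normal}), its weight $\nu$ is orthogonal to all $\la+w\la$, so $w\nu=-\nu$.
Conversely, let $\la\in\La$ satisfy $w\la=-\la$, and write $\la=\la_1-\la_2$ with dominant $\la_i$.
By (\ref{normal}), the element $d_{w,\la_1}d_{w,\la_2}^{-1}$ belongs to $Z_J$, and its weight is $2\la$.
\end{proof}

Theorem \ref{classification} applies to $\C_q[G]$ directly. To get its primitive ideals, we use the following result of Joseph and Letzter
(\cite{JL2}, \cite[Chapter 8]{J2}), where $q$ is transcendental.
A maximal ideal $\chi$ of the center of $U$ is contained in only finitely many $U$-stable primes of $\C_q[G]$,
and these are the annihilators of the irreducible highest weight modules with central character $\chi$.
\begin{corollary}
\label{REA}
Let $q$ be transcendental. The reflection equation algebra $\C_q[G]$ obeys the Dixmier--Moeglin equivalence.
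Its $T$-orbits of primitive ideals are in bijection with the pairs $(I,w)$, where $I$ is the annihilator of an irreducible highest weight $U$-module
and $w\leqslant m_I$. The orbit $(I,w)$ has dimension $\dim\ker(1+w)$.
\end{corollary}
\begin{proof}
By the Nullstellensatz, locally closed primes are primitive and primitive ideals are rational.
A rational ideal contains some $\chi$. Apply Corollary \ref{DME} and Theorem \ref{primitive} to the quotient of $\C_q[G]$ by the ideal generated by $\chi$.
\end{proof}

\subsection{Quantum conjugacy classes}
Let $O\subset G$ be a semi-simple conjugacy class with the Semenov-Tian-Shansky bracket.
Denote by $m_O$ the element of $W$ such that $O\cap Bm_OB$ is dense in $O$. We quote the classical picture.
\begin{itemize}
\item The intersection $O\cap B^-wB$ is non-empty if and only if $w\leqslant m_O$, \cite{CLT}.
\item Each non-empty intersection is a single $T$-orbit of symplectic leaves. It has codimension $\ell(w)$ in $O$,
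and the leaves have codimension $\dim\ker(1+w)$ in it, \cite{EL,Lu}.
\end{itemize}

By a {\em quantization} of $O$ we mean a Noetherian $U$-algebra $\Ac$ with a moment map that has no proper non-zero $U$-stable ideals
and has the same multiplicities of irreducible modules as $\C[O]$.
The first two requirements are automatic for equivariant quotients of $\C_q[G]$, which is the form in which the classes are quantized in \cite{M2}.

The third one holds if $\Ac$ is the locally finite part of $\End(M)$ for an irreducible module $M$ such that $V\tp M$ is completely reducible for all finite-dimensional $V$.
Indeed, if $V\neq0$ is a finite-dimensional submodule of an ideal, then the action map $V\tp M\to M$ has an equivariant section.
The entries of this section are in $\Ac$, so the ideal contains $1$.
This is the setting of \cite{M1} for even spheres and of \cite{M3} for classes of the classical groups.

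\begin{thm}
\label{orbit}
Let $\Ac$ be a quantization of a semi-simple conjugacy class $O$ of a group of any type, with $q$ not a root of unity.
Then $\Ac$ obeys the Dixmier--Moeglin equivalence.
The $T$-orbits of its primitive ideals are in bijection with the $T$-orbits of symplectic leaves in $O$, both being labeled by $w\leqslant m_O$.
The orbit labeled by $w$ has dimension $\dim\ker(1+w)$ on either side.
The height of the corresponding $T$-prime among the $T$-primes equals the codimension of $O\cap B^-wB$ in $O$.
\end{thm}
\begin{proof}
The core of a maximal ideal of $\Ac$ is zero, so $I=0$ is prime, and it is the only $U$-stable prime.
The highest weights of $\Ac$ are those of the integral domain $\C[O]$, and they form a semi-group.
Hence $\Pi_I$ is the set of simple roots orthogonal to all of them. By Proposition \ref{classical}, $m_I=m_O$.
Now apply Corollary \ref{DME} and Theorems \ref{classification} and \ref{primitive}.
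\end{proof}

Consider, for example, the sphere $\Sbb^{2n}$. The highest weights of its coordinate ring are the multiples of the highest short root of $\mathfrak{so}(2n+1)$.
So $m_O$ is the reflection in this root, of length $2n-1$. The orbit $w=1$ consists of the zero ideal, the annihilator of the base module.
The orbit $w=m_O$ is one-dimensional, in agreement with the one-parameter family of quantum points in \cite{M1}.
For $n>1$ there are further orbits in between. The quantum four-sphere has six orbits, of dimensions $0,1,1,0,0,1$, listed by increasing length of $w$.

\appendix
\section{The dense Bruhat cell of a conjugacy class}
Let $O$ be a semi-simple class, and let $\Pi_O$ be the set of simple roots orthogonal to all highest weights of $\C[O]$.
It is known that $m_O$ is the product of $w_0$ and the longest element of a parabolic subgroup, \cite{CLT}.
We need to identify that subgroup, and we include a full proof.
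\begin{propn}
\label{classical}
The element $m_Ow_0$ is the longest element of the parabolic subgroup of $W$ generated by the reflections in $\Pi_O$.
\end{propn}
\begin{proof}
Put $m=m_O$. For $\la\in\La^+$, let $v_\la$ be the highest vector of the irreducible $G$-module of highest weight $\la$,
and let $\phi_\la(g)$ be the coefficient of weight $m\la$ in $gv_\la$.
On $BmB$ this function does not vanish and satisfies $\phi_\la(b^{-1}gb)=(\la-m\la)(b)\phi_\la(g)$ for $b\in B$.
So $\la-m\la$ is a highest weight of $\C[O]$, and in particular it is dominant.
Thus $m^{-1}\al\leqslant\al$ for every $\al\in\Pi$, and $m^{-1}\al$ is either negative or equal to $\al$.

Let $\Pi'$ be the set of simple roots fixed by $m$, and let $w'$ be the longest element of the corresponding subgroup.
Then $m^{-1}w'$ sends all simple roots to negative roots, so $m=w'w_0$. The weights $\la-m\la$ show that $\Pi_O\subset\Pi'$.
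It remains to prove the reverse inclusion.

Let $H\supset T$ be the Levi subgroup with simple roots $\Pi'$, with derived group $H'$ and center $Z$.
Let $N\subset B$ and $N^-\subset B^-$ be the unipotent radicals of the two parabolic subgroups with Levi factor $H$.
We can choose a representative $\dot m$ that commutes with $H'$. It interchanges $N$ and $N^-$.
The set $X=\dot mN^-HN$ is open in $G$, and $BmB=\dot mN^-(B\cap H)N$.
The projection $\pi\colon X\to H/Z$ onto the middle factor commutes with conjugation by $H'$.
On $O\cap X$ it takes values in the Borel subgroup of $H/Z$, by density, and hence in all its conjugates. Therefore $\pi=1$ on $O\cap X$.

It follows that every point of $O\cap BmB$ is $N$-conjugate to some $g=\dot mzn$ with $z\in Z$ and $n\in N$.
For $Y\in\mathrm{Lie}(N^-)$ we have, to the first order in $\epsilon$,
$$
e^{\epsilon Y}ge^{-\epsilon Y}=\dot mz\,e^{\epsilon(Y'-\Ad_nY)}\,n,\qquad Y'=\Ad_{\dot mz}^{-1}Y\in\mathrm{Lie}(N).
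$$
Since $\pi$ is constant along this curve, $\Ad_nY$ is orthogonal to $\mathrm{Lie}(H')$ under the Killing form.
So, for $\xi\in\mathrm{Lie}(H')$, the element $\Ad_n^{-1}\xi-\xi\in\mathrm{Lie}(N)$ is orthogonal to $\mathrm{Lie}(N^-)$ and hence zero.
Thus $g$ commutes with $H'$. A non-zero highest vector of $\C[O]$ is $N$-invariant, so it does not vanish at some such $g$.
Its weight is then trivial on $T\cap H'$, that is, orthogonal to $\Pi'$.
\end{proof}

\end{document}
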